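\documentclass[reqno,12pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\eps}{\epsilon}
\newcommand{\md}{\mathrm d}
\newcommand{\cR}{\mathcal R}
\newcommand{\cH}{\mathcal H}
\newcommand{\cU}{\mathcal U}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\su}{{\mathsf u}}
\newcommand{\sv}{{\mathsf v}}
\newcommand{\sw}{{\mathsf w}}
\newcommand{\sA}{{\mathsf A}}
\newcommand{\sE}{{\mathsf E}}
\newcommand{\en}[1]{\|#1\|_{\mathrm e}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\ran}{ran}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{ass}[prop]{Assumption}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\theoremstyle{remark}
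\newtheorem{rem}[prop]{Remark}
\newtheorem{nota}[prop]{Notations}

\begin{document}

\title{Nonlinear pulses beyond glancing points and caustics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We justify geometric optics for pulses that solve second order hyperbolic Dirichlet problems with Lipschitz nonlinearities, on any time interval and with no restriction on caustics or on the way rays touch the boundary. The approximation is valid in $H^1$ if and only if the rays that reflect infinitely often in finite time carry no energy. This is automatic outside convex obstacles, in analytic domains, and near glancing points of any finite order. The result removes the geometric assumptions from a theorem of Wang and Williams. An example shows that geometric optics can fail near a diffractive point of infinite order.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

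In this paper we determine when a low regularity pulse that meets a smooth boundary is described by geometric optics. Wang and Williams \cite{WW} obtained such a description for a short time near a diffractive point, under assumptions on the grazing set, the reflected flow map and the reflected phase. We replace all of these by one condition, which is also necessary.

\subsection{Main results for the wave equation}
We begin with a case that needs little preparation. Let $X\subset\RR^n$, $n\ge2$, be the closure of a smooth domain with compact boundary. On $\Omega_T=[0,T]\times X$ consider
\begin{equation}\label{model}
\begin{cases}
(\Delta-\partial_t^2)u^\eps=f(t,x,u^\eps,\partial_tu^\eps,\nabla u^\eps),\qquad u^\eps|_{[0,T]\times\partial X}=0,\\
u^\eps(0,x)=\sqrt\eps\,V(x,\psi(x)/\eps),\\
\partial_tu^\eps(0,x)=-\eps^{-1/2}|\nabla\psi(x)|\,(\partial_\theta V)(x,\psi(x)/\eps).
\end{cases}
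\end{equation}
We suppose that
\begin{itemize}
\item $f(t,x,0)=0$, and $f$ and $\nabla_{t,x}f$ are uniformly Lipschitz in the last $n+2$ variables;
\item $V\in H^2$ has compact support in $\mathring X\times\RR_\theta$, and $\psi$ is smooth with $\nabla\psi\ne0$ on the $x$-support of $V$.
\end{itemize}

\begin{theo}\label{t1}
Assume one of the following:
\begin{enumerate}
\item[(a)] $X$ is the exterior of finitely many disjoint compact convex obstacles;
\item[(b)] no straight line is tangent to $\partial X$ to infinite order;
\item[(c)] $\partial X$ is real analytic.
\end{enumerate}
Then for all $T>0$ and $\delta>0$ there are finitely many smooth local solutions $\phi_j$ of the eikonal equation, and profiles $U_j^\eps$ supported in their domains and bounded in the Schwartz class, such that
\[
\limsup_{\eps\to0}\Big\|u^\eps-\sqrt\eps\sum_jU_j^\eps\Big(t,x,\frac{\phi_j(t,x)}\eps\Big)\Big\|_{H^1(\Omega_T)}<\delta .
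\]
The surfaces $\phi_j=0$ are swept out by the reflected rays that issue from $\{\psi=0\}$. On them the functions $\partial_\theta U_j^\eps$ approximate the solution of the profile equation \eqref{pe}.
\end{theo}

The profile equation is an ordinary differential equation along each ray, with three jump rules. The positive $\theta$-frequencies of the profile are multiplied by
\[
e^{-i\pi}\ \text{ at a reflection},\qquad e^{-i\pi/2}\ \text{ at a simple caustic},\qquad e^{-5i\pi/6}\ \text{ at a tangency}.
\]

Theorem \ref{t1} follows from Theorem \ref{t3}, which treats variable coefficients, $L^2$ profiles and arbitrary smooth boundaries. It bounds the error of geometric optics from above \emph{and below} in terms of the energy carried by rays that reflect infinitely often in finite time. It is natural to hope that such rays are always negligible, at least near a diffractive point. They are not.

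\begin{theo}\label{t2}
There is a compact obstacle in $\RR^2$ with $C^\infty$ boundary, which touches the line $\{x_2=0\}$ only at the origin and there to infinite order, with the following property. For every $T>0$, the front $\{x_1=-T\}$ of the plane wave with phase $-t+x_1$ contains intervals $E$, arbitrarily close to $(-T,0)$, such that:
\begin{enumerate}
\item[(i)] every ray that leaves $E$ at time $-T$ reflects infinitely often before time $0$;
\item[(ii)] if $f=0$ and the initial profile is nonzero and carried by $E$, then during some subinterval of $(-T,0)$ all the energy of $u^\eps$ concentrates at a single moving point as $\eps\to0$.
\end{enumerate}
In particular, $u^\eps$ has no approximation of the form given in Theorem \ref{t1}, whatever the phases.
\end{theo}

\subsection{Background}
The closest earlier result is \cite[Theorem 2]{WW}. It approximates $u^\eps$ in $H^1$ by one incoming and one reflected pulse near a diffractive point of any order. Its hypotheses are that the grazing set is a $C^1$ manifold of diffractive points (Assumption 2.10 there), that the reflected flow map is a homeomorphism and is a diffeomorphism away from the grazing set (Assumption 2.12), and that the normal derivative of the reflected phase does not vanish (Assumption 2.14). The first of these can fail even for a plane wave and a strictly convex obstacle in $\RR^3$ \cite{WW26}. Wavetrains were treated by Cheverry \cite{Che} and Dumas \cite{Dum} for first order grazing, and in \cite{WW25} for any order. For smooth pulses in free space or at transversal reflections see \cite{AR,CW}, and for pulses that focus at a point see \cite{CR,CL}.

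From \cite{WW} we take the formulation of the problem, the transport equation, and the observation that the size of a pulse is determined by the trace of its profile on the front. The strategy of placing $L^2$ profiles on the manifold of rays, and of using a Lipschitz hypothesis to argue by density, is due to Joly, M\'etivier and Rauch \cite{JMR}. They carried wavetrains through caustics in free space, where the profile undergoes a Hilbert transform.

Our local solutions are versions of the oscillatory integrals of Maslov theory \cite{Dui} and of Ludwig's Airy ansatz \cite{Lud}; the diffractive parametrices of \cite{Mel,Tay} are not needed. Phase losses between $\pi/2$ and $\pi$ are familiar in one-dimensional WKB theory \cite{FT}. Single rays with infinitely many reflections in finite time were found by Taylor \cite{Tay} and Halpern \cite{Hal}. Theorem \ref{t2} requires a whole beam of them.

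\subsection{Almost every ray versus every ray}
The assumptions of \cite{WW} serve to construct the reflected phase and profile up to the shadow boundary. But the energy of a pulse is spread over the $(n-1)$-parameter family of rays issuing from its front, and the equation is stable in energy. Hence any null set of rays may be discarded.

The tangent rays need not form a null set. If the front is an involute of a circular obstacle, all its rays are tangent. What we prove instead is that, on almost every ray, each tangency has first order and is a fold point of the front. So higher order tangencies are never seen. The remaining tangent rays may form a Cantor set of positive measure, and we handle them with an Airy ansatz cut off at an $\eps$-dependent scale. Finally, different sheets of a pulse have almost disjoint supports, so that they do not interact however many there are.

We give no rate of convergence. Outside the example of Theorem \ref{t2}, we also do not describe what becomes of the energy on a ray after its reflections have accumulated.

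\subsection{Organization of the paper}
\S\ref{s2} contains the assumptions and the main result, Theorem \ref{t3}. The geometry of the rays is studied in \S\ref{s3}, and the size of pulses in \S\ref{s4}. In \S\ref{s5} we carry a linear pulse through one focal point, reflection or tangency. Theorems \ref{t3} and \ref{t1} are proved in \S\ref{s6}. In \S\ref{s7} we give conditions that exclude infinitely many reflections, and we prove Theorem \ref{t2}.

\begin{nota}
Points of spacetime are $z=(t,x)$, covectors are $\nu=(\tau,\xi)$, and $\md u=(\partial_tu,\nabla u)$. We write $\en{u(t)}=\|(u,\md u)(t)\|_{L^2(X)}$. The relation $A\asymp B$ means $A\lesssim B\lesssim A$. The Fourier transform in $\theta$ is normalized by $U(\theta)=\int e^{ik\theta}\hat U(k)\,\md k$, and $D=-i\partial_\theta$. The superscript $\eps$ is often omitted.
\end{nota}

\section{Assumptions and main result}\label{s2}

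\begin{ass}\label{aP}
The set $X\subset\RR^n$, $n\geq2$, is a closed half-space or the closure of a smooth domain with compact boundary. The operator is $P=\Box_g+b+b_0$, where $g$ is a Lorentzian metric, $b$ a vector field and $b_0$ a function on $\RR^{1+n}$. The coefficients are real, smooth and bounded with all derivatives. For some $c_0>0$ we have $g^{00}\le-c_0$ and $(g^{ij})_{i,j\ge1}\ge c_0I$.
\end{ass}

Thus the slices $t=\mathrm{const}$ are spacelike, while $\partial_t$ and the boundary are timelike. We write $\langle\cdot,\cdot\rangle$ for the dual metric, $\nu^\sharp$ for the vector dual to $\nu$, $p=\langle\nu,\nu\rangle$, and $P_1=\Box_g+b$. Norms on $\Omega_T=[0,T]\times X$ use the volume element of $g$. Fix a defining function $\beta(x)$ of $\partial X$ that is positive in $\mathring X$.

\begin{ass}\label{af}
The real function $f(z,\zeta)$, $\zeta\in\RR^{n+2}$, satisfies $f(z,0)=0$ and is uniformly Lipschitz in $\zeta$. Moreover $|f(z,\zeta)-f(z',\zeta)|\le\varpi(|z-z'|)|\zeta|$ for some modulus of continuity $\varpi$.
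\end{ass}

We study the problem
\begin{equation}\label{ibvp}
Pu^\eps=f(z,u^\eps,\md u^\eps)\ \text{ in }\Omega_T,\qquad u^\eps|_{[0,T]\times\partial X}=0,
\end{equation}
with Cauchy data in $H^1_0\times L^2$. We use the classical energy estimate for the Dirichlet problem \cite{Sak,LLT}: if $I\subset[0,T]$ is an interval and $t,t'\in I$, then
\begin{equation}\label{energy}
\en{v(t)}\lesssim\en{v(t')}+\|Pv\|_{L^2(I\times X)}+\|v\|_{H^1(I\times\partial X)} .
\end{equation}
With Gronwall's inequality it shows that \eqref{ibvp} is globally well posed, and that any two solutions satisfy
\begin{equation}\label{stab}
\en{(u-\tilde u)(t)}\asymp\en{(u-\tilde u)(0)},\qquad0\le t\le T.
\end{equation}
In the same way, a function that solves \eqref{ibvp} up to a small error in $L^2$ stays close to the exact solution with the same data.

Let $\Sigma$ be a relatively compact open part of a smooth hypersurface in $\mathring X$, with surface measure $\md y$. Let $\nu_0(y)=(\tau_0,\xi_0)(y)$ be a field of null covectors at the points $(0,y)$, smooth on $\overline\Sigma$, with $\tau_0<0$ and $\xi_0$ conormal to $\Sigma$. On a tubular neighborhood of $\Sigma$ choose a smooth retraction $y(x)$ and a defining function $\phi_0$ with $\nabla\phi_0=\xi_0$ on $\Sigma$.

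\begin{ass}\label{ad}
The Cauchy data \emph{have profile} $a\in L^2(\Sigma\times\RR_\theta)$. That is, in $L^2(X)$,
\[
u^\eps(0)\to0\quad\text{and}\quad\md u^\eps(0)-\eps^{-1/2}a\big(y(x),\phi_0(x)/\eps\big)\,\nu_0(y(x))\to0,
\]
where the last term is extended by zero.
\end{ass}

For such data $\lim\en{u^\eps(0)}\asymp\|a\|_{L^2}$. Every $a$ occurs. This is clear for $a=A(y)U'(\theta)$ with $A\in C_c^\infty(\Sigma)$ and $\hat U\in C_c^\infty(\RR\setminus0)$, and it follows in general by density and a diagonal argument. The data in \eqref{model} have profile $\partial_\theta V|_{\psi=0}$, by density and the bound $\|\eps^{-1/2}Z(x,\psi/\eps)\|_{L^2}\lesssim\|Z\|_{H^1}$ of \cite[Remark 3.3]{WW}. The same applies to the data of \cite{WW}.

\medskip
We next describe the rays. Null bicharacteristics with $\tau<0$ are parametrized by the time $s$, so that
\[
z_s=\nu^\sharp/c,\qquad c\coloneqq\langle\nu,\md t\rangle>0 .
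\]
A contact with the boundary is \emph{transversal} if $H_p\beta=2\langle\nu,\md\beta\rangle\ne0$. There we replace $\nu$ by its mirror image $R\nu=\nu-2\langle\nu,\md\beta\rangle\md\beta/\langle\md\beta,\md\beta\rangle$. We reserve the word \emph{tangency} for a contact with $H_p\beta=0$ and $H_p^2\beta>0$. At a tangency the bicharacteristic is simply continued.

\begin{defn}
The \emph{ray} $y\in\Sigma$ is the broken bicharacteristic $(z,\nu)(s,y)$, $z=(s,x(s,y))$, that starts from $((0,y),\nu_0(y))$. Its \emph{life span} $t_*(y)\le\infty$ is the supremum of the $t$ such that on $[0,t]$ it has finitely many contacts, each a reflection or a tangency. It is a \emph{Zeno ray} if $t_*(y)<\infty$ and it reflects infinitely often before $t_*(y)$.
\end{defn}

Reflections preserve $\tau$, so $|\nu|\asymp|\tau|\asymp c\asymp1$ for $s\le T$.

A ray does not depend smoothly on $y$ near a tangency. We therefore also consider curves that ignore the boundary except at prescribed times. Let $\Sigma_m$ be the set of $(y,t_1,\dots,t_m)$, $0<t_1<\dots<t_m$, such that the bicharacteristic of $\RR^{1+n}$ starting at $y$, when reflected at the times $t_j$ only, meets the boundary transversally at each $t_j$. By the implicit function theorem $\Sigma_m$ is a manifold and $\Sigma_m\to\Sigma$ is a local diffeomorphism.

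\begin{defn}
A \emph{branch} is a smooth section of $\Sigma_m\to\Sigma$ over a ball $Y\subset\Sigma$. Continuing the last segment freely in both directions gives a smooth map $(s,y)\mapsto(z,\nu)$ on $\RR\times Y$. The ray $y$ \emph{follows} the branch at time $s$ if $s<t_*(y)$ and its reflection times in $[0,s]$ are $t_1(y),\dots,t_m(y)$.

A \emph{beam} is a product $B=I\times Y$, where $I\subset[0,T]$ is a closed interval and $Y$ carries a branch, such that $(s,y)\mapsto x(s,y)$ maps a neighborhood of $\overline B$ diffeomorphically into $\mathring X$. A set $K\subset[0,T]\times\Sigma$ is \emph{admissible} if it is a finite union of sets $I\times E$, where $I\times Y$ is a beam and $E\subset Y$ is a Borel set of rays that follow its branch during $I$.
\end{defn}

We fix a countable family of branches that forms a base for the topology of every $\Sigma_m$. The rays that follow a given branch at a given time form a Borel set: $\beta\geq0$ along the curve is a closed condition, and the nondegeneracy of the contacts is an open one.

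Derivatives in $y$ are always computed on the branch that the ray follows. Let $\mu(s,y)=\dim\ker z_y$ be the \emph{focal multiplicity}, and let $J(s,y)\,\md y$ be the area element of the front at time $s$ in the metric $g$. By Lemma \ref{gen} below, each ray has finitely many focal times in every compact part of $[0,t_*(y))$. A time $s<t_*(y)$ is \emph{regular} for $y$ if $\mu(s,y)=0$ and $x(s,y)\in\mathring X$. The set $\cR$ of regular pairs $(s,y)$ with $s\le T$ is an increasing union of admissible sets. On $\cR$ put
\begin{align*}
\ell(s,y)&=J(s,y)^{-1/2}\exp\Big(-\int_0^s\frac{\nu(b)}{2c}\,\md s'\Big),\\
\kappa(s,y)&=\pi\,\#\{\text{reflections before }s\}+\frac\pi2\sum_{s'<s}\mu(s',y)+\frac\pi3\,\#\{\text{tangencies before }s\},\\
\cU(s,s';y)&=\frac{\ell(s,y)}{\ell(s',y)}\,e^{-i(\kappa(s,y)-\kappa(s',y))\sgn D}.
\end{align*}
The last operator acts on $L^2(\RR_\theta)$. It is real, since $-i\sgn D$ is the Hilbert transform. The space of profiles is
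\[
\cH=L^2\big(\cR\times\RR;\ Jc^{-1}\md s\,\md y\,\md\theta\big).
\]
Set $f_\eps(z,\zeta)=\sqrt\eps f(z,\zeta/\sqrt\eps)$ and $\cF_\eps(W)=f_\eps(z(s,y),0,W\nu(s,y))$. The \emph{profile equation} is
\begin{equation}\label{pe}
W^\eps(s,y)=\cU(s,0;y)a(y)+\int_0^s\cU(s,s';y)\,\frac{\cF_\eps(W^\eps)(s',y)}{2c(s',y)}\,\md s'.
\end{equation}
For each $y$ this is an ordinary differential equation in $L^2(\RR_\theta)$ for $\ell^{-1}e^{i\kappa\sgn D}W^\eps$. Its Lipschitz constant does not depend on $y$ or $\eps$. So it has a unique solution, and
\begin{equation}\label{Wb}
\|W^\eps(s,y)\|_{L^2_\theta}\lesssim\ell(s,y)\|a(y)\|_{L^2_\theta}.
\end{equation}
In particular $W^\eps\in\cH$. To $w\in\cH$ supported over an admissible set we associate the pulse
\begin{equation}\label{Pi}
(\Pi^\eps w)(t,x)=\eps^{-1/2}\sum_{(s,y):\ x(s,y)=x}w\Big(s,y,\frac{\tau(s,y)(t-s)}\eps\Big).
\end{equation}
The sum runs over the rays through $x$, and $s$ is the time of arrival.

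\begin{theo}\label{t3}
Let $T>0$ and let Assumptions \ref{aP}, \ref{af} and \ref{ad} hold. For an admissible set $K$ put
\begin{align*}
\mathcal E^\eps(K)&=\|u^\eps\|_{L^2(\Omega_T)}+\|\md u^\eps-\Pi^\eps(1_KW^\eps\nu)\|_{L^2(\Omega_T)},\\
\mathcal D(K)^2&=\int_{([0,T]\times\Sigma)\setminus K}\|a(y)\|^2_{L^2_\theta}\,\md s\,\md y .
\end{align*}
There is a constant $C$, independent of $a$ and $K$, such that
\begin{equation}\label{main}
C^{-1}\mathcal D(K)\le\liminf_{\eps\to0}\mathcal E^\eps(K)\le\limsup_{\eps\to0}\mathcal E^\eps(K)\le C\mathcal D(K).
\end{equation}
As $K$ increases to $\cR$,
\begin{equation}\label{defect}
\mathcal D(K)^2\longrightarrow\int_{\{\text{\rm Zeno rays}\}}(T-t_*(y))_+\,\|a(y)\|^2_{L^2_\theta}\,\md y .
\end{equation}
Thus $\lim_{K\uparrow\cR}\limsup_{\eps\to0}\mathcal E^\eps(K)=0$ if and only if $a(y)=0$ for almost every Zeno ray with $t_*(y)<T$.
\end{theo}

The condition is usually easy to check. Let $G=\{\beta=p=H_p\beta=0,\ \nu\ne0\}$ be the glancing set, and let $G^\infty\subset G$ be the closed subset where $H_p^j\beta=0$ for all $j$.

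\begin{prop}\label{noz}
A Zeno ray converges to a point of $G^\infty$ that lies in the closure of $G\cap\{H_p^2\beta<0\}$. If $g$ and $\partial X$ are real analytic, there are no Zeno rays.
\end{prop}

\begin{rem}
(i) Theorem \ref{t3} contains the $H^1$ approximation of \cite[Theorem 2]{WW}. In the coordinates used there $\partial_t$ need not be timelike, but it becomes so after straightening the gradient of $t$, which is tangent to the boundary. Under the assumptions of that theorem each ray reflects at most once and no caustic forms off the grazing set. Hence $\kappa\in\{0,\pi\}$ on almost every ray, and \eqref{pe} is the restriction of the transport equations of \cite{WW} to the incoming and reflected fronts.

(ii) By Proposition \ref{noz}, no geometric assumption is needed near a glancing point of finite order, whether diffractive, gliding or inflectional. None is needed near a point of infinite order if $H_p^2\beta\ge0$ on $G$ nearby. Theorem \ref{t2} shows that some assumption is needed at a general diffractive point of infinite order.

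(iii) Almost every tangency is also a simple focal point, so its total contribution to $\kappa$ is $5\pi/6$. For the disc, the extra $\pi/3$ agrees with the classical limit $-H^{(2)}_m(m)/H^{(1)}_m(m)\to e^{-i\pi/3}$ for Hankel functions.
\end{rem}

\section{The rays of a front}\label{s3}

In this section $\su,\sv,\sw$ are constant vectors in local coordinates on $\Sigma$, and subscripts denote derivatives. On every branch
\begin{equation}\label{leg}
\nu\cdot\md z=0,\qquad\text{and}\qquad z_\sw=0,\ \nu_\sw\in\RR\nu\ \Longrightarrow\ \sw=0 .
\end{equation}
Both statements hold at $s=0$. The first persists because the flow preserves the canonical one-form on $\{p=0\}$, and because $R\nu=\nu$ on the tangent space of the boundary. The second says that $\Sigma$ is immersed in the manifold of null bicharacteristics modulo scaling, on which a transversal reflection acts as a local diffeomorphism.

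Near a nonfocal part of the front there is a solution $\phi$ of the eikonal equation with $\phi=0$ and $\md\phi=\nu$ on the front. Label its rays by $y$ and the value of $\phi$. The Gram matrix of the frame $z_s=\nu^\sharp/c$, $z_y$, $z_\phi$ shows that the volume element is $Jc^{-1}\md s\,\md y\,\md\phi$. Hence $\Box_g\phi=\operatorname{div}(c\partial_s)=cJ_s/J$, and
\begin{equation}\label{transport}
\mathcal T_\phi A\coloneqq2\langle\md\phi,\md A\rangle+(P_1\phi)A=2c\,\ell\,\partial_s(A/\ell).
\end{equation}
This formula applies to any level set of any solution of the eikonal equation, with any labelling of its rays.

\subsection{Focal points}
We write the front as an envelope of smooth characteristic surfaces, one tangent to it along each ray.

\begin{lem}\label{gen}
Fix a branch and a point $(s_0,y_0)$. Near $(z(s_0,y_0),y_0)$ there is a smooth function $\Phi(z,y)$ with $p(z,\md_z\Phi)=0$ such that
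\[
\Phi=0,\qquad\Phi_y=0,\qquad\md_z\Phi=\nu(s,y)\qquad\text{at }z=z(s,y).
\]
At these points put $N_i=\md_z\Phi_{y_i}$, $\Gamma=(\langle N_i,N_j\rangle)$ and $Q=\Phi_{yy}$. Then $\Gamma$ is positive definite and
\begin{equation}\label{Q}
c\,\partial_sQ=-\Gamma,\qquad\ker Q=\ker z_y,\qquad J=|\det Q|(\det\Gamma)^{-1/2}.
\end{equation}
If $z(s_0,y_0)$ is a transversal boundary point, the reflected branch has a function $\Phi^{\mathrm r}$ with the same properties and with $\Phi^{\mathrm r}=\Phi$ on the boundary. The matrices $Q$ and $\Gamma$ are continuous across the reflection.
\end{lem}

Consequently $J$ and $\mu$ have the same value on both sides of a reflection, focal times are isolated, and the signature of $Q$ drops by $2\mu$ at each of them.

\begin{proof}
\textbf{1.} Write $x(y),\xi(y)$ for the values at $s=s_0$. For $L\in\RR$ let $\Phi$ solve the eikonal equation with $\Phi_t<0$ and
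\[
\Phi(s_0,x,y)=\xi(y)\cdot(x-x(y))+\tfrac L2|x-x(y)|^2 .
\]
The method of characteristics gives $\Phi=0$ and $\md_z\Phi=\nu$ along the ray $y$. Differentiating the first identity in $y$ and using \eqref{leg} gives $\Phi_y=0$.

At $s_0$ the spatial part of $N_i$ is $\xi_{y_i}-Lx_{y_i}$. We claim that for some real $L$ these covectors are independent modulo $\xi$. The relevant determinant is a polynomial in $L$, so it suffices to check that it is nonzero at $L=i$. Since $\xi\cdot x_y=0$, the form $x_\sv\cdot\xi_\sw$ is symmetric. If $\xi_\sw-ix_\sw\in\mathbb C\xi$ for a complex $\sw$, then $\overline{x_\sw}\cdot\xi_\sw=i|x_\sw|^2$ is real. So $x_\sw=0$, and then $\sw=0$ by \eqref{leg}.

\textbf{2.} Differentiating the eikonal equation once in $y$ gives $\langle\nu,N_i\rangle=0$. So the $N_i$ form a basis of the Euclidean space $\nu^\perp/\RR\nu$, and $\Gamma>0$. Differentiating twice gives $c\,\partial_sQ+\Gamma=0$. Differentiating $\Phi_y(z(s,y),y)=0$ gives $Q_{ij}=-N_i\cdot z_{y_j}$. Hence the Gram matrix of the $z_{y_j}$ is $Q\Gamma^{-1}Q$. Since these vectors are tangent to a spacelike slice, \eqref{Q} follows.

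\textbf{3.} At a transversal point solve the eikonal equation with $\Phi^{\mathrm r}=\Phi$ and $\md_z\Phi^{\mathrm r}=R\,\md_z\Phi$ on the boundary. The isometry $R$ does not depend on $y$. Thus $Q^{\mathrm r}=Q$ and $N_i^{\mathrm r}=RN_i$ at the reflection.
\end{proof}

\subsection{Almost every tangency is a fold}
On a branch put $h(s,y)=\beta(z(s,y))$, and let $\cN=\ker\md z=\ker z_y$.

\begin{prop}\label{good}
Almost every $y\in\Sigma$ has the following properties.
\begin{enumerate}
\item[(i)] Either $t_*(y)=\infty$ or $y$ is a Zeno ray.
\item[(ii)] At each tangency of the ray $y$ we have $\md h=0$, the space $\cN$ is a line $\RR\su$, and $h_{\su\su}>0$.
\end{enumerate}
\end{prop}

We call these rays \emph{good}. Step 4 below is related to Warner's argument that the kernel at a multiple conjugate point is tangent to the conjugate locus \cite{War}.

\begin{proof}
It suffices to work on one branch.

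\textbf{1. Linear algebra.} By \eqref{leg} we have $\md\nu\wedge\md z=0$. So $\nu_\sw$ annihilates $\ran\md z$ for each $\sw\in\cN$. By \eqref{leg} and a count of dimensions,
\begin{equation}\label{ann}
(\ran\md z)^\circ=\RR\nu\oplus\{\nu_\sw\mid\sw\in\cN\}.
\end{equation}
For $0\ne\sw\in\cN$ the covector $\nu_\sw$ is orthogonal to $\nu$ and not proportional to it. Hence $\langle\nu_\sw,\nu_\sw\rangle>0$.

Put $h_1=\langle\nu,\md\beta\rangle=ch_s$. Suppose $h=0$ and $\md h=0$ at some point. By \eqref{ann}, $\md\beta\in\nu_\su+\RR\nu$ for some $\su\in\cN$. Therefore
\begin{equation}\label{h1}
\partial_\su h_1=\langle\nu_\su,\md\beta\rangle=\langle\md\beta,\md\beta\rangle>0 .
\end{equation}

\textbf{2. Sard's theorem.} For a smooth function $q(s,y)$, the set $\{q=0,\ \md q\ne0\}$ is a hypersurface, and its projection to $y$ is critical where $q_s=0$. So for almost every $y$, $q=q_s=0$ implies $\md q=0$. We apply this to $h$ and to $h_1$. For almost every $y$, then, $h=h_s=0$ implies $\md h=0$. It also implies $h_{ss}\ne0$, since otherwise $\md h_1=0$, contrary to \eqref{h1}.

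A ray with finite life span and finitely many reflections ends at a point where $h=h_s=h_{ss}=0$. This proves (i).

\textbf{3. The Hessian of $h$.} The tangencies lie on countably many graphs $s=\sigma(y)$ on which $h_s=0$ and $h_{ss}>0$. For one such graph put $e(y)=h(\sigma(y),y)$ and
\[
E_d=\{y\mid e(y)=0,\ \dim\cN(\sigma(y),y)=d\}.
\]
We may assume that $y$ is a density point of the set $E_d$ that contains it. A smooth function that vanishes on $E_d$ then vanishes to infinite order at $y$. This applies to $e$, so the Hessian of $h$ at the tangency is $h_{ss}(\md s-\md\sigma)^2$. By \eqref{h1} the vector $\su$ is transversal to the graph, that is, $\sigma_\su\ne0$. Hence $d\ge1$ and $h_{\su\su}>0$.

\textbf{4. The multiplicity is one.} On $E_d$ the matrix $\md z(\sigma(y),y)$ lies in the manifold of matrices of rank $n-d$. At a density point its derivatives are tangent to that manifold, which means that they map $\cN$ into $\ran\md z$. With \eqref{ann} this gives
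\begin{equation}\label{rank}
\nu_\sv\cdot(z_{\sw\sv'}+\sigma_\sw z_{s\sv'})=0\qquad\text{for all }\sw\text{ and all }\sv,\sv'\in\cN .
\end{equation}
If $d\ge2$, choose $0\ne\sv\in\cN$ with $\sigma_\sv=0$. Take $(\sw,\sv')=(\sv,\su)$ and $(\sw,\sv')=(\su,\sv)$ in \eqref{rank} and subtract. We obtain $\nu_\sv\cdot z_{s\sv}=0$. But $z_s=\nu^\sharp/c$ and $z_\sv=0$ give $\nu_\sv\cdot z_{s\sv}=\langle\nu_\sv,\nu_\sv\rangle/c>0$. Thus $d=1$.
\end{proof}

\section{The size of pulses in \texorpdfstring{$L^2$}{L2}}\label{s4}

For a beam $B$ and $w\in L^2(B\times\RR)$, define $\Pi_B^\eps w$ by \eqref{Pi}, using the branch of $B$. There is then at most one term. The front of $B$ is a graph $t=\psi_B(x)$, on which $\nu=\tau(\md t-\md\psi_B)$. Change variables from $(t,x)$ to $(s,y,\theta)$ with $\theta=\tau(t-s)/\eps$. This shows that $\Pi_B^\eps$ is bounded uniformly in $\eps$, and by dominated convergence
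\begin{equation}\label{iso}
\|\Pi_B^\eps w\|_{L^2(\Omega_T)}^2\longrightarrow\int|w|^2Jc^{-1}\,\md s\,\md y\,\md\theta .
\end{equation}
This is a form of \cite[Proposition 3.4]{WW}.

\begin{lem}\label{phase}
Let $B=I\times Y$ be a beam, and let $\phi$ be smooth with $\phi=0$ and $\md\phi=\nu$ on its front. Let $A$ be supported in a fixed small neighborhood of the front, with $A(z(s,y))=0$ for $y\notin Y$. For a Schwartz function $w(\theta)$,
\[
\big\|\eps^{-1/2}A\,w(\phi/\eps)-\Pi_B^\eps\big(A(z(s,y))w(\theta)\big)\big\|_{L^2(I\times X)}\lesssim\eps^{1/2}\|A\|_{C^1}.
\]
\end{lem}

\begin{proof}
In the coordinates $(t,s,y)$ we have $\phi=\tau(t-s)+O((t-s)^2)$. So for $s\in I$ the difference is at most $C\eps^{1/2}\|A\|_{C^1}(1+|t-s|/\eps)^{-2}$. The points with $t\in I$ and $s\notin I$ contribute $O(\eps\|A\|_{C^0}^2)$ to the square of the norm.
\end{proof}

From now on $\eps$ runs through a sequence tending to $0$. Let $\cL$ be the Banach space of bounded sequences in $L^2(\Omega_T)$ modulo null sequences, with norm $\limsup_\eps\|\cdot\|_{L^2}$.

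\begin{lem}\label{orth}
\emph{(i)} The maps $\Pi^\eps$ induce a linear isometry $\Pi:\cH\to\cL$. For an interval $I$ we have $1_I(t)\Pi w=\Pi(1_I(s)w)$.

\emph{(ii)} Suppose that $f_\eps\to f_0$ locally uniformly, and define $\cF_0$ accordingly. Then
\[
f(z,0,\Pi(w\nu))=\Pi\cF_0(w)\quad\text{in }\cL,\qquad w\in\cH .
\]
\end{lem}

\begin{proof}
By density and the Lipschitz property we may assume that $w$ is bounded and supported in $K\times[-L,L]$ with $K$ admissible. Up to a null set, $K$ is a finite disjoint union of sets $K_j=I_j\times E_j$ contained in beams. The pulse over $K_j$ has size $O(\eps^{-1/2})$ and is supported in
\[
S_j^\eps=\{x\in x(K_j),\ |t-\psi_j(x)|\le C\eps\}.
\]

We claim that $|S_i^\eps\cap S_j^\eps|=o(\eps)$ for $i\ne j$. It suffices to show that the set of $x\in x(K_i)\cap x(K_j)$ with $\psi_i(x)=\psi_j(x)$ is null. At almost every such $x$ we also have $\nabla\psi_i=\nabla\psi_j$. Two rays then pass through the same point at the same time with positively proportional covectors. Tracing them backward shows that they are the same ray. This contradicts $K_i\cap K_j=\emptyset$ and proves the claim.

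Hence the overlaps contribute $o(1)$ to every $L^2$ norm under consideration, and (i) follows from \eqref{iso}. On the rest of $S_j^\eps$ the two sides in (ii) are
\[
\eps^{-1/2}f_\eps(z,0,w\nu)\quad\text{and}\quad\eps^{-1/2}f_0(z(s,y),0,w\nu),\qquad\text{where }|z-z(s,y)|\lesssim\eps .
\]
They differ by $o(\eps^{-1/2})$ on a set of measure $O(\eps)$. Outside the $S_j^\eps$ both vanish.
\end{proof}

\begin{defn}
A sequence $v=(v^\eps)$ \emph{has profile $W$ on} an interval $I$ if $1_Iv=0$ and $1_I\,\md v=\Pi(1_IW\nu)$ in $\cL$. On a beam we use the same words with $\Pi_B$ in place of $\Pi$. The two notions agree when $W$ is carried by rays that follow the branch.
\end{defn}

\section{Linear pulses at focal and boundary points}\label{s5}

A \emph{free solution} is a sequence of solutions of $Pv=0$, $v|_{\partial X}=0$, with bounded energy. We write $\cU a$ for the profile $\cU(s,0;y)a(y)$. Two consequences of \eqref{energy} will be used repeatedly.

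First, if a free solution has profile $W$ on a nondegenerate interval $I$, then $\limsup_\eps\sup_t\en{v(t)}\lesssim|I|^{-1/2}\|1_IW\|_\cH$. So in constructing free solutions with given profiles it is enough to treat a set of profiles with dense span. Since $P$ is real, we may also complexify and treat only positive $\theta$-frequencies.

Second, it is enough to construct $v$ on a time interval, supported away from the boundary at its initial time, with $Pv\to0$ in $L^2$ and with boundary values tending to $0$ in $H^1$.

\subsection{Propagation in a beam}
\begin{lem}\label{wkb}
Let $B=I\times Y$ be a beam, $I=[s_1,s_2]$.
\begin{enumerate}
\item[(i)] For $w\in L^2(Y\times\RR)$, some free solution has profile $\ell w$ on $I$. If $s_1=0$, this holds for the free solution whose data have profile $\ell(0,\cdot)w$.
\item[(ii)] For $F\in L^2(B\times\RR)$, the solution of the Dirichlet problem $Pv=\Pi_B^\eps F$ with zero data at $s_1$ has profile $\ell\int_{s_1}^sF/(2c\ell)\,\md s'$ on $I$.
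\end{enumerate}
\end{lem}

\begin{proof}
By density we may assume that the asserted profile is $A(s,y)U'(\theta)$, with $A$ smooth and compactly supported in $y$, and $\hat U\in C_c^\infty(\RR\setminus0)$. Extend $A$ off the front, and let $\phi$ be as in \eqref{transport}. Then
\[
P\big(\sqrt\eps\,A\,U(\phi/\eps)\big)=\eps^{-1/2}(\mathcal T_\phi A)\,U'(\phi/\eps)+\sqrt\eps\,(PA)\,U(\phi/\eps).
\]
The result follows from \eqref{transport}, Lemma \ref{phase} and \eqref{energy}.
\end{proof}

\begin{defn}
Let the rays of a Borel set $E$ be regular throughout the intervals $I$ and $I'$. We call $(E,I,I')$ a \emph{link} if for every $a\in L^2(E\times\RR)$ some free solution has profile $\cU a$ on both $I$ and $I'$.
\end{defn}

Lemma \ref{wkb} provides a link between any two subintervals of a beam. To cross the remaining times, fix a good ray $y_0$ and a time $s_0<t_*(y_0)$ that is not regular for it. In the next two lemmas $I$ and $I'$ are closed intervals to the left and to the right of $s_0$, sufficiently close to $s_0$. Once they are fixed, $Y\ni y_0$ is any sufficiently small ball. We let $E_Y$ be the set of good rays in $Y$ that follow the same branch as $y_0$ during $I$.

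\subsection{Focal points and reflections}
\begin{lem}\label{refl}
If $s_0$ is not a tangency of $y_0$, then $(E_Y,I,I')$ is a link.
\end{lem}

\begin{proof}
Let $\Phi$ be as in Lemma \ref{gen}. Let $\chi\in C_c^\infty(Y)$ and $\hat U\in C_c^\infty(0,\infty)$.

\textbf{1. Amplitudes.} For each $y$ solve $\mathcal T_\Phi A_0=0$ and $\mathcal T_\Phi A_j=-PA_{j-1}$, $1\le j\le n$. We take the $A_j(z,y)$ supported in $y\in Y$ and in a thin tube around the ray $y_0$. On the surface $\Phi(\cdot,y)=0$ the functions $\Phi_{y_i}(\cdot,y)$ are constant along rays, so they can serve as labels. In these labels the area element at the ray $y$ is $(\det\Gamma)^{-1/2}$. By \eqref{transport} and \eqref{Q} we can therefore choose $A_0$ so that
\begin{equation}\label{A0}
A_0(z(s,y),y)=\chi(y)(\det\Gamma)^{1/4}\exp\Big(-\int_0^s\frac{\nu(b)}{2c}\,\md s'\Big)=\chi(y)\,|\det Q|^{1/2}\,\ell .
\end{equation}
With $\omega=k/\eps$ put
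\[
v^{\mathrm i}=\sqrt\eps\iint\Big(\frac\omega{2\pi}\Big)^{\frac{n-1}2}e^{i\omega\Phi(z,y)}\sum_{j=0}^n(i\omega)^{-j}A_j(z,y)\,\hat U(k)\,\md y\,\md k .
\]
Then $Pv^{\mathrm i}\to0$ uniformly.

If there is no reflection at $s_0$, let $v=v^{\mathrm i}$. Otherwise define $v^{\mathrm r}$ in the same way from $\Phi^{\mathrm r}$, with $A_j^{\mathrm r}=A_j$ on the boundary, and let $v=v^{\mathrm i}-v^{\mathrm r}$. Then $v$ vanishes on the boundary. Since $\Gamma$ is continuous at the reflection, \eqref{A0} also holds for $A_0^{\mathrm r}$. In $X$, the function $v^{\mathrm r}$ vanishes during $I$ and $v^{\mathrm i}$ vanishes during $I'$.

\textbf{2. Stationary phase.} During $I$ and $I'$ the matrix $Q$ is invertible along $y_0$. If $Y$ and the tube are small, the phase has a single critical point in $y$. The critical value $\phi(z)$ satisfies $\phi=0$ and $\md\phi=\nu$ on the front. By stationary phase, up to $O(\sqrt\eps)$ in $C^1$,
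\[
v=\pm\sqrt\eps\,e^{i\pi\sgn Q/4}A\,U(\phi/\eps),\qquad A=\chi\ell\ \text{ on the front},
\]
with the minus sign after a reflection. For each $y\in Y$, the signature of $Q$ drops by $2\sum\mu$ between $I$ and $I'$. So by Lemma \ref{phase} the profile is a constant multiple of $\ell\chi U'$ on $I$, and the constant is multiplied by $\pm e^{-i\pi\sum\mu/2}$ on $I'$. The rays of $E_Y$ have no other contact between $I$ and $I'$. This is therefore the factor prescribed by $\kappa$.
\end{proof}

\subsection{Tangencies}
\begin{lem}\label{airy}
Suppose that $s_0$ is a tangency of $y_0$. Let $E\subset E_Y$ be the set of rays that have a tangency between $I$ and $I'$. Then $(E,I,I')$ is a link.
\end{lem}

\begin{proof}
\textbf{1. Normal form.} Shortly before $s_0$ the front is a level set of a solution of the eikonal equation. Its rays extend the branch to a family $(z,\nu)(s,y,\lambda)$ with $\nu\cdot\md z=\md\lambda$. The original branch is $\lambda=0$, and $J$ and $\ell$ extend to the family.

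At $(s_0,y_0,0)$ the kernel of $\md z$ is the line $\RR\su$ of Proposition \ref{good}. There
\begin{equation}\label{zuu}
\nu\cdot z_{\su\su}=0,\qquad\md\beta\cdot z_{\su\su}=h_{\su\su}>0,
\end{equation}
where the first identity comes from differentiating $\nu\cdot z_\su=0$. Since $\md h=0$, the covector $\md\beta$ annihilates $\ran\md z\cap\ker\nu$. So $z_{\su\su}\notin\ran\md z$, and $z$ has a fold.

By Whitney's normal form \cite[Appendix C.4]{Hor} there are coordinates $(r,z')$ in the source and $(\rho,z')$ in the target in which the map is $\rho=r^2$. Every smooth function $\alpha$ on the source can be written as $\alpha_0(z)+r\alpha_1(z)$ with smooth $\alpha_0,\alpha_1$ \cite{Whi}. The $C^4$ norms of $\alpha_0,\alpha_1$ in $\rho\ge0$ are bounded by the $C^9$ norm of $\alpha$.

Since $\lambda_r=\nu\cdot z_r$ vanishes at $r=0$, we have $\lambda=\Theta(z)+r^3\gamma(z)$. Here $\gamma\ne0$ because $\nu_\su\ne0$. After rescaling $r$ and $\rho$,
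\[
\lambda=\Theta+\tfrac23r^3,\qquad\nu=\md\Theta+r\,\md\rho .
\]
At the base point $\nu_\su=r_\su\,\md\rho$. So $\md\rho$ and $\md\Theta$ are independent, and $\Lambda\coloneqq\langle\md\rho,\md\rho\rangle>0$. The eikonal equation says that
\[
S_0\coloneqq\langle\md\Theta,\md\Theta\rangle+\rho\Lambda\quad\text{and}\quad S_1\coloneqq2\langle\md\Theta,\md\rho\rangle
\]
vanish for $\rho\ge0$. It follows that $c\,r_s=\Lambda/2>0$. Thus $r<0$ during $I$ and $r>0$ during $I'$, and $(r,y,\lambda)$ are coordinates in the source. Since $J/c$ is the Jacobian of $z$, the function $|r|^{1/2}\ell$ is smooth.

\textbf{2. The amplitude.} The edge $\mathcal C=\{\rho=\Theta=0\}$ is the diffeomorphic image of $\{r=\lambda=0\}$. It is parametrized by $y$, and its point with parameter $y$ is the only focal point of that curve near $s_0$. Let $\tilde e(y)$ be the value of $\beta$ at this point. The tangencies of good rays are focal, so $\tilde e=0$ on $E$. Hence $\tilde e$ vanishes to infinite order at almost every point of $E$.

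Let $E_0\subset E$ be a compact set of such points, and let $\hat U\in C_c^\infty(0,\infty)$. By density it suffices to construct a solution with profile $C\ell1_{E_0}U'$ on $I$ and $Ce^{-5i\pi/6}\ell1_{E_0}U'$ on $I'$, for some $C\ne0$.

Put $\delta=\eps^{1/100}$. Choose $0\le\chi_\delta(y)\le1$, equal to $1$ on $E_0$ and supported within $\delta$ of $E_0$, with derivatives of order $j$ of size $O(\delta^{-j})$. Let $\chi(\lambda)$ be a fixed cutoff with small support that equals $1$ near $0$. Set
\[
\alpha=|r|^{1/2}\ell\,\chi_\delta(y)\chi(\lambda)=\alpha_0+r\alpha_1 .
\]
Extend $\alpha_0,\alpha_1$ to $\rho<0$ by a finite linear combination of dilated reflections in $\rho$. Then $\|\alpha_i\|_{C^4}\lesssim\delta^{-9}$.

\textbf{3. The boundary is close to the caustic.} Let $\pi$ be a smooth retraction onto $\mathcal C$, and write $\beta=\tilde e\circ\pi+b_1\rho+b_2\Theta$. At the base point $\md h=0$ gives $\md\beta=b_1\md\rho+b_2\nu$. Applying this to $z_{\su\su}$ and using \eqref{zuu}, we find $2b_1r_\su^2=h_{\su\su}$. So $b_1>0$.

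A point of $\operatorname{supp}\alpha_i$ lies within $C(\delta+|\rho|^{1/2}+|\Theta|)$ of the part of $\mathcal C$ that corresponds to $E_0$. By Taylor's formula at order $100$,
\[
|\beta-b_1\rho|\le C(|\Theta|+\eps+|\rho|^{3/2})\qquad\text{on }\operatorname{supp}\alpha_i,
\]
with $C$ independent of $E_0$. Our choices of $I,I',Y,\chi$ make $|\rho|$ as small as we like. In the variables $\theta=\Theta/\eps$ and $\eta=\eps^{-2/3}\rho$ we conclude that, on $\operatorname{supp}\alpha_i$,
\begin{align}
-\eta&\le C\eps^{1/3}(1+|\theta|)&&\text{in }\Omega_T,\label{dark}\\
|\eta|&\le C\eps^{1/3}(1+|\theta|)\quad\text{and}\quad|\eta|^{3/2}\le\tfrac12(1+|\theta|)&&\text{on the boundary}.\label{bd}
\end{align}

\textbf{4. The ansatz.} Let $\sA(x)=\sqrt3\,\mathrm{Ai}(-x)-\mathrm{Bi}(-x)$. Then $\sA''=-x\sA$ and $\sA(0)=0$. For $x\ge1$ the classical expansions \cite[Chapter 11]{Olv} give
\begin{equation}\label{Aasy}
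\sA(x)=\pi^{-1/2}x^{-1/4}\sum_\pm e^{\pm i(\frac23x^{3/2}-\frac{5\pi}{12})}\big(1+O(x^{-3/2})\big),
\end{equation}
where the remainders are symbols. With $\omega=k/\eps$ put
\begin{gather*}
\sE_0=e^{i\omega\Theta}\sA(\omega^{2/3}\rho),\qquad\sE_1=-i\omega^{-1/3}e^{i\omega\Theta}\sA'(\omega^{2/3}\rho),\\
v=\sqrt\eps\,\chi_+(\eta)\int\omega^{1/6}(\alpha_0\sE_0+\alpha_1\sE_1)\,\hat U(k)\,\md k .
\end{gather*}
Here $\chi_+$ is smooth, with $\chi_+=1$ on $[-1,\infty)$ and $\chi_+=0$ on $(-\infty,-2]$. The functions $\sE_0,\sE_1$ are uniformly bounded on the support, and
\begin{equation}\label{dE}
\md\sE_0=i\omega(\sE_0\,\md\Theta+\sE_1\,\md\rho),\qquad\md\sE_1=i\omega(\sE_1\,\md\Theta+\rho\sE_0\,\md\rho).
\end{equation}
For $\varphi\in C_c^\infty(0,\infty)$, $\eta\ge-2$, $m=0,1$ and any $N$, integration by parts gives
\begin{equation}\label{ibp}
\Big|\int e^{ik\theta}\sA^{(m)}(k^{2/3}\eta)\varphi(k)\,\md k\Big|\lesssim|\eta|^{1-m}(1+|\eta|)^{1/4}\sum_\pm\big(1+|\theta\pm\tfrac23\eta_+^{3/2}|\big)^{-N}.
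\end{equation}
The factor $|\eta|$ for $m=0$ comes from $\sA(0)=0$.

\textbf{5. The interior error.} By \eqref{dark}, $|\theta|\gtrsim\eps^{-1/3}$ wherever $\chi_+'(\eta)\ne0$. So by \eqref{ibp} the terms in which $\chi_+$ is differentiated are $O(\eps^\infty)$. Next, \eqref{dE} gives
\[
P(\alpha_0\sE_0+\alpha_1\sE_1)=\sum_{j=0}^2(i\omega)^j(p_j\sE_0+q_j\sE_1),
\]
where $p_0=P\alpha_0$ and $q_0=P\alpha_1$. For $\rho=r^2>0$ the other coefficients are determined by
\begin{align*}
p_2+rq_2&=(S_0+rS_1)\alpha,\\
p_1+rq_1&=2\langle\nu,\md\alpha_0+r\,\md\alpha_1\rangle+(P_1\Theta+rP_1\rho)\alpha+\Lambda\alpha_1=|r|^{1/2}\,\mathcal T_\lambda(|r|^{-1/2}\alpha).
\end{align*}
The last equality uses $\md r=\md\rho/2r$ and $P_1\lambda=P_1\Theta+rP_1\rho+\Lambda/2r$. Both right sides vanish for either sign of $r$, the second by \eqref{transport}. Hence $p_1,q_1,p_2,q_2$ vanish for $\rho\ge0$. Their $C^3$ norms are $O(\delta^{-9})$, so they are $O(\eps^2\delta^{-9})$ for $\eta\ge-2$. Altogether
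\[
|Pv|\lesssim\eps^{1/3}\delta^{-9}\to0 .
\]

\textbf{6. The boundary error.} By \eqref{bd} and \eqref{ibp}, on the boundary the integrals of $\sE_0$ and $\sE_1$ against any $\varphi\in C_c^\infty(0,\infty)$ are $O(\eps^{1/3}(1+|\theta|)^{-2})$. With \eqref{dE} this gives
\[
|v|+|\md v|\lesssim\eps^{1/3}\cdot\eps^{-1}\cdot\eps^{1/3}\delta^{-9}(1+|\Theta|/\eps)^{-2}.
\]
Since $\Theta_t\ne0$, the $H^1$ norm of the boundary values is $O(\eps^{1/6}\delta^{-9})$. This tends to $0$.

\textbf{7. The profiles.} During $I$ and $I'$, $\rho$ is bounded below on the support of $v$. Moreover $\alpha$ vanishes for $r>0$ during $I$ and for $r<0$ during $I'$. By \eqref{Aasy}, up to $O(\sqrt\eps\,\delta^{-9})$ in $C^1$,
\[
v=\sqrt\eps\,\pi^{-1/2}e^{\pm5i\pi/12}\,\ell\chi_\delta\chi\,U(\lambda/\eps),
\]
with the upper sign on $I$ and the lower sign on $I'$. Lemma \ref{phase} applies with error $O(\sqrt\eps/\delta)$, and $\chi_\delta\to1_{E_0}$ in $L^2$. So $v$ has the profiles required in step 2.

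Finally, a ray of $E$ has exactly one contact and one simple focal point between $I$ and $I'$. Thus $\kappa$ increases by $\pi/2+\pi/3=5\pi/6$.
\end{proof}

\section{Propagation of nonlinear pulses}\label{s6}

\subsection{The linear problem}
\begin{prop}\label{lin}
Let $0<t_1\le T$. Suppose that $a\in L^2(\Sigma\times\RR)$ and $F\in\cH$ vanish on the rays with $t_*(y)\le t_1$. Let $v$ solve the Dirichlet problem $Pv=\Pi F$ with data of profile $a$. Then on $[0,t_1]$ the sequence $v$ has profile
\[
W(s,y)=\cU(s,0;y)a(y)+\int_0^s\cU(s,s';y)\frac{F(s',y)}{2c(s',y)}\,\md s' .
\]
\end{prop}

\begin{proof}
Both $v$ and $W$ depend linearly and continuously on $(a,F)$. Write $v_a$ for the solution with $F=0$.

\textbf{1. Chains of links.} Let $I$ be a closed interval, and let $E(I)$ be the set of good rays that are regular throughout $I$. We show that $v_a$ has profile $\cU a$ on $I$ when $a\in L^2(E(I)\times\RR)$.

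Let $y\in E(I)$ and $t\in I$. The ray $y$ has finitely many irregular times before $t$. Cross each of them with Lemma \ref{refl} or Lemma \ref{airy}, and cover the intervals in between by overlapping beams. This gives links $(E_i,I_{i-1},I_i)$, $1\le i\le N$, with $y\in E_i$. Here $I_0$ is the interval of a beam that starts at time $0$, and $I_N$ is a neighborhood of $t$ in $[0,T]$. We use only branches from our countable family, and intervals whose endpoints are rational multiples of $T$. Then only countably many links occur as $y$ and $t$ vary.

Let $a$ be carried by $\bigcap_iE_i$ and by the initial beam. By Lemma \ref{wkb}, $v_a$ has profile $\cU a$ on $I_0$. Suppose that it has this profile on $I_{i-1}$. Its difference with the free solution given by the link has profile $0$ on $I_{i-1}$, and so tends to $0$ in energy at all times. Thus $v_a$ has profile $\cU a$ on $I_i$, and by induction on $I_N$.

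Finitely many intervals $I_N$ cover $I$. Hence $E(I)$ is covered by countably many Borel sets for which the assertion holds. It follows for $E(I)$ by linearity and continuity.

\textbf{2. The case $F=0$.} Divide $[0,t_1]$ into $N$ equal intervals $I$. On each of them apply step 1 to $a1_{E(I)}$, and apply \eqref{energy} to the remainder. The square of the norm of $(v_a,\md v_a)-(0,\Pi(\nu\,\cU a))$ on $[0,t_1]$ is then at most
\[
C\sum_I|I|\,\|a1_{\Sigma\setminus E(I)}\|_{L^2}^2 .
\]
A ray with $t_*(y)>t_1$ has finitely many irregular times in $[0,t_1]$. So this bound tends to $0$ as $N\to\infty$, by dominated convergence.

\textbf{3. The case $a=0$.} By density we may assume that $F$ is carried by $[s_1,s']\times E$. Here $s'<s_2\le t_1$, and the rays of $E$ follow a beam with interval $[s_1,s_2]$. By Lemma \ref{wkb}(ii), $v$ has profile $W$ on $[0,s_2]$. After time $s'$ we have $W=\cU a'$ for some $a'\in L^2(E\times\RR)$. By step 2, $v-v_{a'}$ has profile $0$ on $[s',s_2]$. Since $P(v-v_{a'})\to0$ after time $s'$, this difference tends to $0$ in energy at all later times. Thus $v$ has profile $W$ on $[s',t_1]$ as well.
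\end{proof}

\subsection{Proof of Theorem \ref{t3}}
\emph{}

\textbf{1. Compactness.} The functions $f_\eps$ satisfy Assumption \ref{af} with the same constants as $f$, so they are locally equicontinuous. It suffices to prove \eqref{main} along sequences for which $f_\eps\to f_0$ locally uniformly, since every sequence has such a subsequence. Let $W^0$ solve \eqref{pe} with $\cF_0$ in place of $\cF_\eps$. By dominated convergence $\cF_\eps(W^0)\to\cF_0(W^0)$ in $\cH$. Gronwall's inequality then gives
\begin{equation}\label{Wconv}
W^\eps\to W^0\quad\text{in }\cH .
\end{equation}

\textbf{2. Data on surviving rays.} Suppose that $a$ vanishes on the rays with $t_*(y)\le t_1$. By \eqref{Wb}, so do $W^0$ and $\cF_0(W^0)$. Let $v$ solve the linear Dirichlet problem $Pv=\Pi\cF_0(W^0)$ with the same data as $u$. By Proposition \ref{lin}, $v$ has profile $W^0$ on $[0,t_1]$. By Lemma \ref{orth}(ii) and the Lipschitz property,
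\[
Pv-f(z,v,\md v)\to0\quad\text{in }L^2([0,t_1]\times X).
\]
Hence $u-v\to0$ in energy on $[0,t_1]$, and $u$ has profile $W^0$ there.

\textbf{3. General data.} Let $K$ be admissible. Divide $[0,T]$ into finitely many closed intervals $I_j$ such that $K=\bigcup_jI_j\times E_j$ up to a null set. Here $E_j$ may be empty, and $t_*>\max I_j$ on $E_j$. Let $u_j$ solve \eqref{ibvp} with data of profile $a1_{E_j}$. The profile equation does not couple different rays. So by step 2, $u_j$ has profile $1_{E_j}W^0$ on $I_j$.

By \eqref{Wconv}, Lemma \ref{orth}(i) and \eqref{stab}, up to terms that tend to $0$,
\[
\mathcal E^\eps(K)^2\asymp\sum_j\int_{I_j}\en{(u-u_j)(t)}^2\,\md t\asymp\sum_j|I_j|\,\en{(u-u_j)(0)}^2 .
\]
The data of $u-u_j$ have profile $a1_{\Sigma\setminus E_j}$. Therefore the limit of the right side is comparable to $\sum_j|I_j|\,\|a1_{\Sigma\setminus E_j}\|_{L^2}^2=\mathcal D(K)^2$. This proves \eqref{main}.

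\textbf{4. The limit in $K$.} Up to a null set, the complement of $\cR$ in $[0,T]\times\Sigma$ is $\{s\ge t_*(y)\}$. So \eqref{defect} follows from Proposition \ref{good}(i). \qed

\subsection{Proof of Theorem \ref{t1}}
In case (a), $H_p^2\beta\ge0$ on $G$. In case (b), $G^\infty$ is empty. So in all three cases Proposition \ref{noz} excludes Zeno rays. Choose $K$ with $\mathcal D(K)$ small, and write it up to a null set as a disjoint union of sets $K_j$ contained in beams $B_j$.

The set of the $f_\eps$ is precompact, and the argument for \eqref{Wconv} shows that the set of the $W^\eps$ is precompact in $\cH$. So $1_{K_j}W^\eps$ can be approximated in $L^2(B_j\times\RR)$, uniformly in $\eps$, by bounded linear combinations of finitely many functions $A(s,y)U'(\theta)$. Here $A\in C_c^\infty(\mathring B_j)$ and $\hat U\in C_c^\infty(\RR\setminus0)$. Let $\phi_j$ be the phase of $B_j$ as in \eqref{transport}, and extend $A$ off the front. By Lemma \ref{phase}, $\sqrt\eps\,A\,U(\phi_j/\eps)$ has profile $AU'$. The theorem now follows from \eqref{main}. \qed

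\section{Rays with infinitely many reflections}\label{s7}

\subsection{Proof of Proposition \ref{noz}}
The restriction to $G^\infty$ goes back to Melrose and Sj\"ostrand \cite{MS}; see also \cite[\S24.3]{Hor}. We give a proof along the same lines.

\textbf{1.} Near the end point of a Zeno ray use geodesic normal coordinates for the boundary. Then $p=\xi_1^2+q(x_1,w)$, where $x_1\geq0$ and $w$ stands for the tangential variables and their duals. Use the Hamiltonian parameter $\sigma$, reversed and shifted so that the reflections accumulate as $\sigma\downarrow0$.

The functions $x_1$, $w$ and $|\dot x_1|=2|\xi_1|$ are Lipschitz. Since $x_1$ vanishes at each reflection and $\dot x_1$ vanishes between any two, the ray converges to a point of $G$. Between reflections
\[
\ddot x_1=A(\sigma)\coloneqq-2q_{x_1}(x_1,w).
\]
Let $w_0(\sigma)$ be the integral curve of the Hamiltonian $q(0,\cdot)$ through the limit point, with the same orientation. Put $A_0(\sigma)=-2q_{x_1}(0,w_0(\sigma))$ and $M(\sigma)=\sup_{[0,\sigma]}|\dot x_1|$. Gronwall's inequality gives $|w-w_0|\lesssim\int_0^\sigma|x_1|$. Hence, for small $\sigma$,
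\begin{equation}\label{AM}
|A-A_0|\lesssim\sigma M,\qquad M(\sigma)\le2\int_0^\sigma|A_0| .
\end{equation}
If $A_0\equiv0$, then $M\equiv0$, which is absurd.

\textbf{2.} Suppose that $A_0=\gamma\sigma^m(1+O(\sigma))$ with $\gamma\ne0$. Then $M\lesssim\sigma^{m+1}$ and $A=\gamma\sigma^m(1+O(\sigma))$. If $\gamma>0$, then $x_1$ is strictly convex between two reflections, which is impossible.

If $\gamma<0$, put $H=\frac12\dot x_1^2+|A_0|x_1$ and $H_*(\sigma)=\sup_{[0,\sigma]}H$. By \eqref{AM},
\[
\dot H=\dot x_1(A-A_0)+|A_0|'x_1\le(m/\sigma+C)H_* .
\]
So $\sigma^{-m}e^{-C\sigma}H_*$ is nonincreasing. But $H_*=O(\sigma^{2m+2})$, so $H_*\equiv0$, which is again absurd.

Thus $A_0$ is flat at $0$ and not identically zero. This cannot happen in the analytic case. Moreover \eqref{AM} also holds for the unbroken bicharacteristic through the limit point. So $x_1$ is flat along it, and the point lies in $G^\infty$.

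\textbf{3.} Suppose that $H_p^2\beta\ge0$ on $G$ near the limit point. The differential of $q(0,\cdot)$ does not vanish there, so
\[
A\ge-C(x_1+|q(0,w)|)\ge-C'(x_1+\dot x_1^2).
\]
Consider the arc between two consecutive reflections. Let $L$ be its parameter length and $M_1$ the maximum of $|\dot x_1|$ on it. The function $\dot x_1$ starts positive and ends negative, so it decreases by at least $M_1$ over some subinterval. Hence $M_1\le C'L(LM_1+M_1^2)$. This is impossible, since $L$ and $M_1$ tend to $0$ along the sequence of arcs. \qed

\subsection{Proof of Theorem \ref{t2}}
We pass a pencil of rays through a sequence of confocal mirrors. Confocal conics are a known way to trap a beam for all time \cite{Pei}. Here the mirrors have to shrink to a point and fit on a $C^\infty$ curve. In steps 1--3 the terms $o(1)$ tend to $0$ as $j\to\infty$, uniformly in $k\ge j$.

\textbf{1. One trap.} Fix a large $j$. For $k\ge j$ let $d_k=k^{-4}$, and let $e_k$ be the unit vector with polar angle $2^{-j}-2^{-k}$. Put
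\[
O_j=\big(-\tfrac1j,-\tfrac342^{-j}\big),\qquad M_k=O_j-\sum_{i>k}d_ie_i,\qquad F_k=M_k-\tfrac14d_ke_k .
\]
The polygon with vertices $M_k$ arrives horizontally at $M_j$, turns left by $2^{-k-1}$ at $M_k$, and converges to $O_j$. Let $x_2=L_j(x_1)$ be the line through $O_j$ with angle $2^{-j}$.

For $k>j$ let $\mathcal C_k$ be the ellipse through $M_k$ with foci $F_k$ and $F_{k+1}$. Let $\mathcal C_j$ be the parabola through $M_j$ that reflects horizontal rays from the left to the focus $F_{j+1}$. Let $\mathcal W_k$ be the interval of radius $d_k/10$ about the abscissa of $M_k$. These intervals are disjoint. Over $\mathcal W_k$ the lower arc of $\mathcal C_k$ is the graph of a convex function $h_{jk}$. We claim that on $\mathcal W_k$
\begin{equation}\label{mirror}
h_{jk}>L_j,\qquad|\partial^m(h_{jk}-L_j)|\le C_m2^{-k}d_k^{1-m}\quad(m\ge0).
\end{equation}

The point $M_k$ lies $(1+o(1))2^{-k}d_k$ above the line $L_j$, and the tangent there makes the angle $-\frac342^{-k}$ with that line. So the first inequality follows from convexity.

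For the second, the ellipse has major semiaxis $(\frac12+o(1))d_k$ and minor semiaxis $\asymp2^{-k}d_k$. Its axis makes an angle $O(2^{-k})$ with $L_j$. The arc over $\mathcal W_k$ stays at least $d_k/8$ away from the ends of the major axis. So the bounds follow from the equation of the ellipse. For the parabola they follow from the equation $x_2=F''-\sqrt{\gamma(\gamma+2(F'-x_1))}$, where $F_{j+1}=(F',F'')$, $\gamma\asymp4^{-j}d_j$ and $F'-x_1\asymp d_j$.

\textbf{2. The obstacle.} Let $h_\infty(x_1)=-2^{-1/|x_1|}$. Let $0\le\chi_j\le1$ be rescaled bump functions, equal to $1$ for $|x_1+1/j|\le j^{-3}$ and supported in $|x_1+1/j|\le2j^{-3}$. Let $0\le\chi_{jk}\le1$ be rescaled bump functions, supported in $\mathcal W_k$ and equal to $1$ on its middle half. For a large $j_0$ put
\[
h=h_\infty+\sum_{j\ge j_0}\chi_j(L_j-h_\infty)+\sum_{j\ge j_0}\sum_{k\ge j}\chi_{jk}(h_{jk}-L_j).
\]
The terms have $C^m$ norms $O(2^{-j}j^{3m})$ and $O(2^{-k}k^{4m})$. So $h$ is smooth, and it is flat at $0$. On $\operatorname{supp}\chi_j$ we have $h_\infty=-(1+o(1))2^{-j}$, while $L_j$ and the $h_{jk}$ equal $-(\frac34+o(1))2^{-j}$. Hence $h<0$ except at $0$. We take a smooth compact obstacle that is contained in $\{x_2\le h(x_1)\}$ and agrees with this set near the origin.

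\textbf{3. The trapped beam.} Let $k>j$. A ray through $F_k$ that meets $\mathcal C_k$ at $x$ is reflected through $F_{k+1}$. The derivative of the outgoing angle with respect to the incoming one has modulus $|x-F_k|/|x-F_{k+1}|$. If $|x-M_k|\le d_k/100$, this ratio is at most $26/74+o(1)<1/2$, and the ray meets the ellipse at an angle $\asymp2^{-k}$. So there is a constant $c_1>0$ with the following property. A ray through $F_k$ with direction within $c_12^{-k}$ of $e_k$ meets $\mathcal C_k$ within $d_k/100$ of $M_k$. It then passes through $F_{k+1}$ with direction within $c_12^{-k-1}$ of $e_{k+1}$.

A thin horizontal beam around $M_j$ is turned by the parabola into such a pencil at $F_{j+1}$. By induction it meets every mirror. It is not obstructed on the way. Over $\mathcal W_k$ each ray lies in the convex region bounded by $\mathcal C_k$, and so above $h_{jk}\ge h$. Between these intervals it lies above $L_j=h$. To the left of $\mathcal W_j$ it lies above $L_j$, above $h_\infty$ and above all earlier traps.

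By the focal property of conics, all rays of the beam pass through each $F_k$ at the same time. So they all reach $O_j$ at the same time $t_*=-1/j+O(j^{-3})$, and their directions converge uniformly to that of $L_j$. Taking $j$ large proves (i).

\textbf{4. Concentration.} Translate and rotate so that $t_*=0$, $O_j=0$ and $L_j$ is the $x_1$-axis. In a disc $|x|<2r_0$ the boundary is then a smooth graph that coincides with the axis for $x_1\ge0$. For $f=0$ put
\[
e=\tfrac12(u_t^2+|\nabla u|^2),\qquad n=e+u_tu_{x_1}=\tfrac12\big((u_t+u_{x_1})^2+u_{x_2}^2\big).
\]
Let $0<\delta\ll r\ll r_0$, and apply Proposition \ref{lin} on $[-2\delta,-\delta]$. By averaging we find times $t_\eps$ in this interval at which $\|u\|_{L^2}\to0$, the energy outside $|x|\le3\delta$ tends to $0$, and $\limsup_\eps\int n\,\md x=o_\delta(1)$. Here $o_\delta(1)\to0$ as $\delta\to0$. Cutting off the data at time $t_\eps$ changes $u$ by $o(1)$ in energy. So we may assume that $u$ is supported in $|x|\le t+6\delta$ for $t\geq t_\eps$.

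The wave equation gives $e_t=\operatorname{div}(u_t\nabla u)$ and $n_t=\operatorname{div}\mathcal J$, where
\[
\mathcal J=(u_t+u_{x_1})\nabla u+\tfrac12(u_t^2-|\nabla u|^2)(1,0).
\]
We have $|\mathcal J_1|\le n$. On the boundary, with unit normal $\mathbf n$, we have $\mathcal J\cdot\mathbf n=\frac12\mathbf n_1(\partial_{\mathbf n}u)^2$. The normal derivative is bounded in $L^2$ of the lateral boundary by the energy \cite{LLT}.

Integrate the identity for $n$ against $\chi(x_1-t)$, where $\chi$ increases from $0$ to $1$ on $[-2r,-r]$. The interior term is nonpositive. In the boundary term $x_1\ge-3r$, so $\mathbf n_1=O(r^2)$. Therefore, for $t_\eps\le t\le r_0$,
\[
\limsup_{\eps\to0}\sup_t\int_{x_1\ge t-r}n\,\md x\le o_\delta(1)+Cr^2 .
\]
Now let $\chi$ increase from $0$ to $1$ on $[-r,-r/2]$, with $\chi'\le4/r$. Then
\[
\frac{\md}{\md t}\int\chi(x_1-t)\,e\,\md x=-\int\chi'(x_1-t)\,n\,\md x,
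\]
and $\chi(x_1-t)=1$ on the support of $u$ at time $t_\eps$. So for $0<t<r_0$, all but $Cr+o_\delta(1)/r$ of the energy lies asymptotically in $\{x_1\ge t-r,\ |x|\le t+6\delta\}$. Letting $\delta\to0$ and then $r\to0$ shows that the energy concentrates at the point $(t,0)$. This proves (ii).

Finally, the energy of a finite sum of pulses as in Theorem \ref{t1} is spread over surfaces with bounded density. Its part in a thin neighborhood of a curve is therefore small. Hence on this time interval $\md u^\eps$ is asymptotically orthogonal to the gradient of every such sum, while its norm does not tend to $0$. \qed

\end{document}
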